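\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Scarring in stadium plates of every aspect ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that scarring persists to arbitrarily high frequency in the exact modes of a thin stadium-shaped plate. For a free edge this holds for every aspect ratio and almost every Poisson ratio: a sequence of modes keeps positive weight on the two-bounce periodic orbits. Earlier theorems concern membranes and leave out an unknown set of shapes. For a clamped edge we prove scarring by the transverse ``bouncing ball'' orbits for almost every aspect ratio. In both cases the scarred modes obey the eikonal quantization condition to within a bounded number of mean level spacings.
\end{abstract}

\maketitle

A mode of a chaotic billiard is called scarred when its intensity is enhanced along a periodic orbit \cite{Heller}. In the strongest form of the effect, the orbits retain a positive fraction of the intensity as the frequency tends to infinity. For a stadium-shaped membrane the natural candidates are the ``bouncing ball'' orbits, which carry approximate modes \cite{OH}. These yield scarred exact modes provided that the nearby levels do not cluster \cite{Zelditch}. Hassell \cite{Hassell} dealt with clustering by varying the length of the stadium, and proved scarring for almost every length. His result has since been carried over to position space \cite{LiLiu,Han}. Li and Zworski \cite{LZ} obtained complete concentration on the bouncing ball orbits for almost every stadium with elliptical ends. All of these theorems average over the shape, so none applies to a specified stadium. The statement for every stadium is an open problem \cite{Han}.

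Less is known about the flexural vibrations of plates, which obey a fourth order equation. Scars were seen numerically in clamped plates \cite{LSS}, and Bogomolny and Hugues \cite{BH} developed a semiclassical theory. Starobin and Teitsworth \cite{ST} imaged two scarred patterns in a clamped steel stadium and interpreted their frequencies with an eikonal quantization condition. It has been proved that clamped modes on smooth domains are close to solutions of the Helmholtz equation \cite{KLM}. We know of no proof of scarring for a plate.

In this paper we give such a proof, and for a free edge it covers every stadium. We keep the shape fixed and vary the Poisson ratio, which affects neither the equation inside the plate nor the rays. The averaging scheme is Hassell's, but it needs two new inputs, since the levels now move much more slowly and need not move monotonically. One is a bound on the number of times they cross a given frequency. The other is a theorem locating the modes whose frequencies are insensitive to the Poisson ratio. We then treat the clamped edge of Ref.~\cite{ST} by varying the length.

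We take the width of the plate as the unit of length. Let $\Omega$ be a bounded convex domain with $C^{1,1}$ boundary. We assume that it contains the rectangle $R=(0,L)\times(0,1)$ and that the horizontal sides of $R$ lie on its edge. The stadium is $R$ with two half-disks attached. The bending energy for Poisson ratio $\nu\in[0,1/2]$ is given by
\begin{equation}
\begin{gathered}
q_\nu(u,v)=\int_\Omega\Delta u\,\Delta v+(1-\nu)\,b(u,v),\\
b(u,v)=\int_\Omega\left(2u_{xy}v_{xy}-u_{xx}v_{yy}-u_{yy}v_{xx}\right).
\end{gathered}
\end{equation}
We abbreviate $b(u)=b(u,u)$, and likewise $q_\nu(u)=(1-\nu)\|D^2u\|^2+\nu\|\Delta u\|^2$. Unmarked norms are $L^2$ norms. A mode is a real admissible function with $\|u\|=1$ and $q_\nu(u,v)=k^4(u,v)$ for all admissible $v$. The admissible functions are $H^2(\Omega)$ for a free edge and $H^2_0(\Omega)$ for a clamped one. We call $\Lambda=k^4$ the level. The frequency is proportional to $k^2$, whose mean spacing is asymptotically constant.

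Let $\gamma(s)$ be the edge, traversed counterclockwise by arc length, with tangent $\tau$, outward normal $n$ and curvature $\kappa$. For smooth $v$ the integrand of $b$ is the divergence of $(D^2v-\Delta v\,I)\nabla u$. Hence
\begin{equation}\label{bedge}
b(u,v)=\oint(v_{n\tau}u_s-v_{\tau\tau}u_n)\,ds,\qquad
b(u)=\oint\left(2u_s\,\partial_su_n-\kappa|\nabla u|^2\right)ds ,
\end{equation}
where $v_{n\tau}=\partial_sv_n-\kappa v_s$ and $v_{\tau\tau}=\partial_s^2v+\kappa v_n$ are entries of the Hessian. The second formula extends to $u\in H^2$ by density. The first shows that $b$ vanishes when either argument is clamped.

To describe a sequence of modes with $h=1/k\to0$, we extend them by zero. Along a subsequence, $({\rm Op}_h(a)u,u)\to\int a\,d\mu$ for all Schwartz symbols $a(r,p)$, where $r=(x,y)$ \cite{Zworski}. We call $\mu$ a limit measure. It has total mass one, because $\|u\|_{H^{1/4}(\mathbb R^2)}\le Ck^{1/4}$.

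Let $\Gamma$ be the set of two-bounce orbits. It consists of the points $(r,p)$ with $r$ on a chord normal to the edge at both ends and $p$ parallel to that chord. It contains the transverse family $\Gamma_\perp=\{r\in\overline R,\ p_x=0\}$. In a stadium, $\Gamma$ consists of $\Gamma_\perp$ and the long axis. Equidistributed modes would give $\Gamma$ weight zero.

The free beam and the clamped beam of unit length have the same positive wave numbers, the roots $k_m=(m+\frac12)\pi+O(e^{-\pi m})$ of $\cos k\cosh k=1$. Our results are as follows.

\medskip\noindent
{\bf Theorem 1.} {\it Let $\Omega$ be any domain as above, for example any stadium, with a free edge. There is a constant $K$ such that the following holds for almost every $\nu\in(0,1/2)$ and every $\delta\in(0,1)$. For $m$ in a set of integers of upper density at least $1-\delta$ there are modes $u_m$ whose wave numbers satisfy
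\begin{equation}\label{quant}
|k^2-k_m^2|\le K ,
\end{equation}
and every limit measure of these modes has $\mu(\Gamma_\perp)>0$ or $\mu(\Gamma)=1$. In particular $\mu(\Gamma)>0$.}

\medskip\noindent
{\bf Theorem 2.} {\it For almost every $L$ the same conclusion holds for the clamped stadium, and always with $\mu(\Gamma_\perp)>0$.}

\medskip\noindent
{\bf Theorem 3.} {\it Fix $\nu\in(0,1/2)$ and any bounded convex $C^{1,1}$ domain. If a sequence of free modes has $k\to\infty$ and $b(u)=o(k^3)$, then each of its limit measures has $\mu(\Gamma)=1$.}
\medskip

Since $d\Lambda/d\nu=-b(u)$, Theorem 3 concerns levels that are insensitive to $\nu$. Its physical origin is the phase shift $\vartheta$ at a free edge \cite{BH}. If $\sigma$ is the sine of the angle of incidence, then
\begin{equation}
\tan\frac\vartheta2=\sqrt{\frac{1+\sigma^2}{1-\sigma^2}}\left(\frac{1-\alpha}{1+\alpha}\right)^2,\qquad \alpha=(1-\nu)\sigma^2 ,
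\end{equation}
which depends on $\nu$ at every angle except normal incidence. The proofs do not rely on this formula.

We begin with the part of the argument common to Theorems 1 and 2. Let $Y_m(y)$ be the normalized beam mode, free or clamped as the plate is. It is a sinusoid of wave number $k_m$ plus edge terms of norm $O(k_m^{-1/2})$. As in Ref.~\cite{OH}, fix a normalized real $\chi\in C_c^\infty(0,L)$ and put $\phi_m=\chi(x)Y_m(y)$. The weak beam equation and integration by parts in $x$ give, for admissible $v$,
\[
q_\nu(\phi_m,v)-k_m^4(\phi_m,v)=\int_R\left[\chi''''Y_mv+\nu\chi''(Y_mv_{yy}+Y_m''v)-2(1-\nu)\chi''Y_m'v_y\right].
\]
By interpolation, the square of the right side is at most $C_0[k_m^4\|v\|^2+q_\nu(v)]$, with $C_0$ independent of $m$ and $\nu$. In an orthonormal basis of modes $u_j$, with $c_j=(\phi_m,u_j)$, this says
\[
\sum_j\frac{(\Lambda_j-k_m^4)^2}{\Lambda_j+k_m^4}\,c_j^2\le C_0 .
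\]
Set $K^2=6C_0$ and $I_m=[k_m^4-Kk_m^2,\,k_m^4+Kk_m^2]$. Levels in $I_m$ satisfy Eq.~\eqref{quant}. Outside $I_m$ the fraction above is at least $K^2/3$ once $k_m^2\ge K$. Thus for large $m$,
\begin{equation}\label{half}
\sum_{\Lambda_j\in I_m}c_j^2\ge\tfrac12 .
\end{equation}

Now let the parameter, $\nu$ or $L$, range over a compact interval. We shall attach to each mode a speed $\omega_j\ge0$ and find functions $X_m$ of the parameter such that
\begin{equation}\label{avg}
\sum_{\Lambda_j\in I_m}\omega_j\le X_m,\qquad \sum_{m\le M}\int X_m\le CM .
\end{equation}
Given this, Fatou's lemma shows that $\liminf M^{-1}\sum_{m\le M}X_m$ is finite for almost every parameter. For such a parameter there is a $B>0$ with $X_m\le B$ on a set of upper density at least $1-\delta$. For each large $m$ in that set, Eq.~\eqref{half} shows that some mode in $I_m$ has
\begin{equation}\label{select}
\omega_j\le 2Bc_j^2 .
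\end{equation}
This is the mode we call $u_m$.

Let $\mu$ be a limit measure of the $u_m$. After passing to a subsequence we may assume that $(u_m,\phi_m)^2$ converges. Let $0\le a\le1$ be a compactly supported symbol equal to one near $\{r\in\overline R,\ p=(0,\pm1)\}$. Then ${\rm Op}_h(a)^*\phi_m-\phi_m\to0$, so $\lim(u_m,\phi_m)^2\le\int a^2d\mu$. Shrinking the support of $a$ gives
\[
\mu(\Gamma_\perp)\ge\lim(u_m,\phi_m)^2 .
\]
By Eq.~\eqref{select}, either $\mu(\Gamma_\perp)>0$ or the speeds of the selected modes tend to zero. For the free plate we take $\omega_j=k_m^{-3}|b(u_j)|$. Theorem 1 then follows from Eq.~\eqref{avg} and Theorem 3.

To prove Eq.~\eqref{avg} for the free plate, we count crossings. The forms $q_\nu$ are closed, have a fixed domain and depend linearly on $\nu$. The levels $\Lambda_j(\nu)$ and an orthonormal basis $u_j(\nu)$ can therefore be chosen analytic \cite{Kato}, and $\Lambda_j'=-b(u_j)$. Let $\mathcal C(\Lambda)$ be the number of pairs $(j,\nu)$ with $0<\nu<1/2$, $\Lambda_j(\nu)=\Lambda$ and $\Lambda_j'(\nu)\ne0$. We take $X_m$ equal to the first sum in Eq.~\eqref{avg}. A change of variables on each branch gives
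\begin{equation}\label{area}
\int_0^{1/2}X_m\,d\nu=k_m^{-3}\int_{I_m}\mathcal C(\Lambda)\,d\Lambda .
\end{equation}
Let $N_\nu(k)$ and $N_c(k)$ count the free and the clamped modes with wave number below $k$. Then $N_c\le N_\nu$ and $N_c(k)\le Ck^2$. We claim that
\begin{equation}\label{cross}
\mathcal C(k^4)\le\left[N_0(k)-N_c(k)\right]+\left[N_{1/2}(k)-N_c(k)\right].
\end{equation}
The proof combines the inertia count for a Hermitian pencil (see, e.g., Ref.~\cite{NN}) with the enlarged trial space that Filonov \cite{Filonov} used to compare Dirichlet and Neumann spectra.

Let $w_i$ be the modes at the crossings and $\nu_i$ their Poisson ratios. Put $Q_\nu=q_\nu-k^4(\cdot,\cdot)$. The mode equation gives
\begin{equation}\label{pencil}
Q_\nu(w_i,v)=(\nu_i-\nu)\,b(w_i,v)\qquad\text{for all }v\in H^2 .
\end{equation}
If $\nu_i\neq\nu_l$, the choice $\nu=\nu_l$, $v=w_l$ gives $b(w_i,w_l)=0$. If $\nu_i=\nu_l$ and $i\ne l$, the same conclusion follows by differentiating $q_\nu(u_j,u_{j'})=0$ and $(u_j,u_{j'})=0$ at the common level.

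By Eq.~\eqref{pencil}, the $w_i$ are therefore orthogonal for every $Q_\nu$, both to each other and to all clamped functions. Those with $b(w_i)>0$ have $Q_{1/2}(w_i)<0$. Together with the clamped modes below $k$, they form a basis of a space on which $Q_{1/2}$ is negative definite. By the min-max principle there are at most $N_{1/2}(k)-N_c(k)$ of them. Those with $b(w_i)<0$ are counted in the same way with $Q_0$. This proves Eq.~\eqref{cross}.

The right side of Eq.~\eqref{cross} is a perimeter effect, and we need to bound it only on average:
\begin{equation}\label{weyl}
\int_0^T\left[N_\nu(k)-N_c(k)\right]dk\le CT^2\qquad(T\ge1).
\end{equation}
To see this, give $H^2$ the squared norm $q_\nu(v)+T^4\|v\|^2$, and let $\mathcal H$ be the orthogonal complement of $H_0^2$. The reproducing kernel of $\mathcal H$ is the difference of the free and clamped Green functions. Integrating its diagonal gives
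\begin{equation}\label{trace}
\int_0^\infty\frac{4k^3\,[N_\nu(k)-N_c(k)]}{(k^4+T^4)^2}\,dk=\int_\Omega\sup_v|v(r)|^2\,dr ,
\end{equation}
where $v$ runs over the unit vectors of $\mathcal H$.

Such a $v$ has $\|v\|\le T^{-2}$ and $\|D^2v\|\le C$, so $|v|\le C/T$ by the Sobolev inequality at scale $1/T$. It also solves $(\Delta^2+T^4)v=0$. Suppose that $r$ is at distance $d\ge1/T$ from the edge. We test this equation against the fundamental solution centered at $r$, cut off between the radii $d/2$ and $d$. On that annulus its derivatives of order $l$ are $O(T^{l-2}e^{-Td/4})$, so
\[
|v(r)|\le CT^2d\,e^{-Td/4}\|v\|\le CT^{-1}e^{-Td/8}.
\]
The right side of Eq.~\eqref{trace} is thus $O(T^{-3})$. This bounds the part of Eq.~\eqref{weyl} over $[T/2,T]$, and a dyadic sum gives the rest.

For large $m$, if $k^4\in I_m$ and $k_m+1\le t\le k_m+2$, then $N_\nu(k)-N_c(k)\le N_\nu(t)-N_c(t-3)$. These intervals of $t$ are disjoint. With $T=k_M+2$ we obtain
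\[
\sum_{m\le M}\ \sup_{k^4\in I_m}(N_\nu-N_c)\le C+\int_0^T(N_\nu-N_c)\,dt+3N_c(T)\le CM^2 .
\]
Since $k_m^{-3}|I_m|=2K/k_m$, Eqs.~\eqref{area} and \eqref{cross} and another dyadic sum prove Eq.~\eqref{avg}.

We turn to Theorem 3. From now on $\nu\in(0,1/2)$ is fixed and constants may depend on it. The first step is to compare a free mode near the edge with a mode of the half-plane. The curvature may jump, so in place of normal coordinates we use a collar of Beurling--Ahlfors type,
\[
\Phi(s,t)=\gamma(s)+\tfrac12J\,[\gamma(s+t)-\gamma(s-t)],
\]
where $J$ is rotation by $\pi/2$. This map has bounded second derivatives, and $D\Phi=(\tau,-n)+O(t)$. It is therefore a diffeomorphism onto a collar of the edge for $0\le t\le t_0$, with $t_0$ small. Let $\chi_0$ be a smooth cutoff supported in $t<t_0$ and equal to one near zero. Define
\[
U(s,z)=\chi_0(hz)\,u(\Phi(s,hz)),\qquad f=u|_{\partial\Omega},\qquad g=hu_n,\qquad S=\|hf'\| .
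\]

Let $\mathcal Q$ be the form $h^4q_\nu-(\cdot,\cdot)$ of a straight edge, written in the derivatives $h\partial_s,\partial_z$ and the measure $ds\,dz$. The energy density is invariant under orthogonal maps. The coefficients of the true form in the collar therefore differ from those of $\mathcal Q$ by $O(h+hz)$. Test the mode equation against $\chi_0V$ and move the cutoff onto $u$. The terms this creates are supported where $hz\ge c$, so their coefficients are also $O(hz)$. The scaled derivatives of $u\circ\Phi$ up to second order have norm $O(h^{-1/2})$ in $L^2(ds\,dz)$. Hence
\begin{equation}\label{flat}
|\mathcal Q(U,V)|\le Ch^{1/2}\sum_{i+l\le2}\left\|(1+z)(h\partial_s)^i\partial_z^lV\right\| .
\end{equation}

Expand $U,f,g$ in the normalized harmonics $e^{i\sigma s/h}$ of the edge, with coefficients $U_\sigma(z)$, $f_\sigma=U_\sigma(0)$ and $g_\sigma=-U_\sigma'(0)$. The form $\mathcal Q$ splits into the bilinear forms
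\[
\mathcal Q_\sigma(U,V)=\int_0^\infty\left[U''V''+(\sigma^4-1)UV-\nu\sigma^2(UV''+U''V)+2(1-\nu)\sigma^2U'V'\right]dz .
\]
Put $\|V\|_\sigma^2=\sum_{l\le2}(1+\sigma^2)^{2-l}\|(1+z)V^{(l)}\|^2$. By duality, Eq.~\eqref{flat} says that there are numbers $\epsilon_\sigma\ge0$ with
\begin{equation}\label{eps}
|\mathcal Q_\sigma(U_\sigma,V)|\le\epsilon_\sigma\|V\|_\sigma\quad\text{for all }V,\qquad\sum_\sigma\epsilon_\sigma^2\le Ch .
\end{equation}
With $\mathcal L=(\partial_z^2-\sigma^2)^2-1$, integration by parts gives
\begin{equation}\label{green}
\mathcal Q_\sigma(U_\sigma,V)=\int_0^\infty U_\sigma\,\mathcal LV\,dz+g_\sigma\left[V''-\nu\sigma^2V\right]_{z=0}+f_\sigma\left[V'''-(2-\nu)\sigma^2V'\right]_{z=0}.
\end{equation}
In particular, with $\rho_\pm=\sqrt{\sigma^2\pm1}$ and $\alpha=(1-\nu)\sigma^2$,
\begin{equation}\label{two}
\mathcal Q_\sigma(U_\sigma,e^{-\rho_\pm z})=(\alpha\pm1)\,g_\sigma+\rho_\pm(\alpha\mp1)\,f_\sigma .
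\end{equation}
We use these relations in three ranges of $\sigma$.

The two linear forms in Eq.~\eqref{two} have determinant $\rho_-(\alpha+1)^2-\rho_+(\alpha-1)^2$. It is positive for $\alpha\ge1$, because $\alpha<\sigma^2$ then gives
\[
0\le\frac{\alpha-1}{\alpha+1}<\left(\frac{\rho_-}{\rho_+}\right)^2<1 .
\]
So we can fix $\sigma_0$ with $1<\sigma_0<(1-\nu)^{-1/2}$ such that the determinant is positive for $|\sigma|\ge\sigma_0$. In that range we test with $e^{-\rho_+z}$ and $\sigma^2(e^{-\rho_-z}-e^{-\rho_+z})$, both of which have $\|V\|_\sigma\le C|\sigma|^{3/2}$. Divide the resulting forms by $\sigma^2$ and regard them as acting on $(g_\sigma,|\sigma|f_\sigma)$. As $|\sigma|\to\infty$ their rows tend to $(1-\nu,1-\nu)$ and $(-2,1+\nu)$, with determinant $(1-\nu)(3+\nu)\neq0$. The inverse matrix is thus uniformly bounded, and
\begin{equation}\label{high}
|\sigma|^{3/2}|f_\sigma|+|\sigma|^{1/2}|g_\sigma|\le C\epsilon_\sigma\qquad(|\sigma|\ge\sigma_0).
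\end{equation}

For $|\sigma|<\sigma_0$ the upper sign alone gives
\begin{equation}\label{low}
|g_\sigma-G(\sigma)f_\sigma|\le C\epsilon_\sigma,\qquad G(\sigma)=\rho_+\frac{1-\alpha}{1+\alpha}\ge c>0 .
\end{equation}

For $|\sigma|\le1/2$, where $\rho_-$ is imaginary, we also test with $V=\chi_0(h^{1/2}z)e^{-\rho_-z}$. Here $\|V\|_\sigma\le Ch^{-3/4}$ and $\|\mathcal LV\|\le Ch^{1/4}$. After Eq.~\eqref{low} is substituted in Eq.~\eqref{green}, the coefficient of $f_\sigma$ is $(\alpha-1)G+\rho_-(\alpha+1)$. Its imaginary part is bounded away from zero, so
\[
|f_\sigma|\le C\left(h^{-3/4}\epsilon_\sigma+h^{1/4}\|U_\sigma\|\right).
\]
Since $\sum\|U_\sigma\|^2\le C/h$, the three ranges together give
\begin{equation}\label{crude}
\|f\|^2+\|g\|^2\le C(h^{-1/2}+S^2).
\end{equation}

We can now estimate the speed of the level. The second formula in Eq.~\eqref{bedge} reads
\[
h^3b(u)=2\sum_\sigma\sigma^2\,{\rm Re}(f_\sigma\bar g_\sigma)-h\oint\kappa\left[g^2+(hf')^2\right]ds .
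\]
By Eqs.~\eqref{high} and \eqref{low} the sum is at least $cS^2-Ch$. Equation \eqref{crude} controls the curvature term. For small $h$ we conclude that
\begin{equation}\label{speed}
h^3b(u)\ge cS^2-Ch^{1/2}.
\end{equation}
Under the hypothesis of Theorem 3, therefore, $S\to0$ and $\|f\|^2\le Ch^{-1/2}$.

The next step is to show that the mode near the edge has the profile of a free beam, $E(z)=\frac12(\cos z-\sin z+e^{-z})$. Precisely, for each fixed $Z$,
\begin{equation}\label{profile}
\|g-f\|^2+\int_0^Z\|U(\cdot,z)-fE(z)\|^2\,dz\le C_Z(h+S^2)\to0 .
\end{equation}
The bound on $g-f$ follows from Eqs.~\eqref{high} and \eqref{low}, since $G=1+O(\sigma^2)$.

For the integral, consider first $|\sigma|<\sigma_0$. Let $W$ solve $\mathcal LW=0$ with $W(0)=f_\sigma$, $W'(0)=-g_\sigma$, and with both brackets of Eq.~\eqref{green} vanishing for $W$. Then $\mathcal Q_\sigma(W,V)=0$ for all $V$ of bounded support. Choose $V$ to vanish for $z\ge Z$ and to solve $\mathcal LV=\overline{U_\sigma-W}$ on $(0,Z)$. Applying Eq.~\eqref{green} to $U_\sigma-W$ and using Eq.~\eqref{eps}, we find $\|U_\sigma-W\|_{L^2(0,Z)}\le C_Z\epsilon_\sigma$. For $\sigma=0$ and $f_\sigma=g_\sigma=1$ we have $W=E$. Smooth dependence on $\sigma$ then gives $|W-f_\sigma E|\le C_Z(\epsilon_\sigma+|\sigma f_\sigma|)$ on $(0,Z)$.

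For $|\sigma|\ge\sigma_0$, let $V$ be the decaying solution on the whole line of $\mathcal LV=\overline{U_\sigma}\,1_{(0,Z)}$. Here $\mathcal L=(\rho_+^2-\partial_z^2)(\rho_-^2-\partial_z^2)$ with $\rho_\pm\ge c|\sigma|$. So $\|V\|_\sigma$ and both brackets in Eq.~\eqref{green} are at most $C_Z\|U_\sigma\|_{L^2(0,Z)}$. Equations \eqref{eps} and \eqref{high} give $\|U_\sigma\|_{L^2(0,Z)}+|f_\sigma|\le C_Z\epsilon_\sigma$. Summing over $\sigma$ proves Eq.~\eqref{profile}.

It remains to pass from the edge to the interior. We derive a transport equation with a source on the edge, as G\'erard and Leichtnam \cite{GL} did for membranes (see also Ref.~\cite{MW}). Let $P=h^4\Delta^2-1$. For smooth $v$, the mode equation, Green's formula and Eq.~\eqref{bedge} give $(u,Pv)=h\mathcal T(v)$, where
\begin{equation}\label{T}
\mathcal T(v)=\oint\left[f\,h^3\partial_n\Delta v-g\,h^2\Delta v+(1-\nu)\left(g\,h^2v_{\tau\tau}-hf'\,h^2v_{n\tau}\right)\right]ds .
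\end{equation}
For real $\psi,\theta\in C_c^\infty(\mathbb R^2)$ consider the smoothing operator
\[
Au(r)=\psi(r)\int\theta(w)\,u(r+hw)\,dw ,
\]
whose symbol is $a(r,p)=\psi(r)\int\theta(w)e^{iw\cdot p}dw$.

The values of $Au$ and its derivatives on the edge involve only a layer of depth $O(h)$. If $\gamma(s)+hw=\Phi(s+hs',hz)$, then $w=s'\tau-zn+O(h)$, with Jacobian $1+O(h)$. Moreover $\|f(\cdot+hs')-f\|\le|s'|S\to0$ and $h\|f\|\to0$. Extend $E$ by zero to $z<0$. Equation \eqref{profile} then gives, for every multi-index $\beta$,
\begin{equation}\label{traces}
h^{|\beta|}\partial^\beta Au(\gamma(s))=\psi(\gamma(s))\,f(s)\int\theta(w)\,\partial_w^\beta\left[E(-w\cdot n)\right]dw+o(1)
\end{equation}
in $L^2(ds)$, with the derivatives of $E$ taken as distributions. The transpose $A^t$ obeys the same formula with $\theta(-w)$ in place of $\theta(w)$.

A first consequence is $(u,PAu)=O(h+h\|f\|^2)\to0$. Thus $\int(|p|^4-1)a\,d\mu=0$ for all these symbols, and $\mu$ is carried by $|p|=1$.

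Next, the main term of Eq.~\eqref{traces} vanishes for tangential derivatives, and $g$ may be replaced by $f$ in Eq.~\eqref{T}. Hence
\[
\mathcal T(Au)=-\oint\psi f^2\int\theta(w)\,F(-w\cdot n)\,dw\,ds+o(1+\|f\|),
\]
where
\[
F=E'''+E''=1_{z>0}\sin z+\delta_0''-\delta_0 .
\]
The Dirac terms are even, so $F(z)-F(-z)=\sin z$. On the other hand,
\[
\mathcal T(Au)-\mathcal T(A^tu)=h^{-1}(u,[P,A]u)\to\frac4i\int p\cdot\nabla_ra\,d\mu .
\]
Comparing the two expressions gives the transport equation
\begin{equation}\label{transport}
\int p\cdot\nabla_ra\,d\mu=\frac18\oint f^2\left[a(\gamma,n)-a(\gamma,-n)\right]ds+o(1+\|f\|).
\end{equation}

Place the origin inside $\Omega$. Taking for $\theta$ the two first derivatives of a suitable radial function, we obtain a linear combination of our symbols equal to $r\cdot p$ for $|p|=1$ and $r$ near $\overline\Omega$. Since $\gamma\cdot n\ge c>0$, Eq.~\eqref{transport} shows that $\|f\|$ is bounded. Along a subsequence, $f^2ds/8$ therefore converges to a measure $d\lambda$. Combinations of our symbols are dense in $C^1$ on compact sets, so the limit of Eq.~\eqref{transport} holds for every $a$ that is smooth near $\overline\Omega\times\{|p|=1\}$.

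Given a compactly supported smooth $a_0$, take $a=\int_0^\infty a_0(r-tp,p)\,dt$, so that $p\cdot\nabla_ra=a_0$. We get
\[
\int a_0\,d\mu=\oint\int_0^\infty\left[a_0(\gamma-tn,n)-a_0(\gamma+tn,-n)\right]dt\,d\lambda .
\]
By convexity the points $\gamma+tn$ with $t>0$ lie outside $\overline\Omega$. Restricting this identity of measures to $\overline\Omega$, we see that $\mu$ is a superposition of uniform measures on directed chords that end at normal incidence. The choice $a=-\int_0^\infty a_0(r+tp,p)\,dt$ shows in the same way that $\mu$ is carried by chords that begin at normal incidence. Hence $\mu(\Gamma)=1$. This proves Theorem 3, and with it Theorem 1.

For the clamped stadium we let $L$ vary in a compact interval $[L_1,L_2]\subset(0,\infty)$. We fix $\chi$ with support in $(0,L_1)$ and take $\omega_j=k_m^{-4}\|\nabla\partial_xu_j\|^2$. The ordered levels $\Lambda_j(L)$ decrease as the domain grows, so all of them are differentiable at almost every $L$.

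Stretching the stadium horizontally by a factor $1+t$, with $t>0$, gives a domain that fits inside the stadium of length $L+(L+1)t$. On the original domain the stretched problem has energy $\|u_{yy}+(1+t)^{-2}u_{xx}\|^2$, whose derivative at $t=0$ is $-4\|\nabla u_x\|^2$. Domain monotonicity and first order perturbation theory, summed over each eigenspace, give for almost every $L$
\[
\sum_{\Lambda_j\in I_m}\omega_j\le X_m:=\frac{L+1}{4k_m^4}\sum_{\Lambda_j\in I_m}|\Lambda_j'(L)| .
\]
For a monotone level, the integral of $|\Lambda_j'|$ over the set where $\Lambda_j\in I_m$ is at most $|I_m|=2Kk_m^2$. Only $O(k_m^2)$ levels ever enter $I_m$. Hence $\int X_m\,dL\le C$, which proves Eq.~\eqref{avg}.

Suppose finally that a sequence of clamped modes has $\|\nabla u_x\|=o(k^2)$. Its limit measures are carried by $p_x=0$, and we must show that they vanish over the half-disks. Center the coordinates on the right half-disk, and let $\psi(x)\ge0$ be smooth and vanish for $x\le\varepsilon$. The vector field $\xi=\psi(x)\,(-1/\varepsilon,\,y)$ has $\xi\cdot n=2\psi\,(y^2-x/\varepsilon)\le0$ on the edge. On its support the edge is smooth, and so is $u$. Multiplying the plate equation by $\xi\cdot\nabla u$ gives the Rellich identity
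\[
\frac12\oint(\xi\cdot n)(\Delta u)^2ds=\int_\Omega\Delta u\Big(2\sum_{i,l}\partial_i\xi_l\,u_{il}+\Delta\xi\cdot\nabla u\Big)-\frac12\int_\Omega({\rm div}\,\xi)\left[(\Delta u)^2-k^4u^2\right].
\]
For any smooth $w$, testing the mode equation with $wu$ shows that $\int w\,[(\Delta u)^2-k^4u^2]=O(k^3)$. Also $\sum\partial_i\xi_l\,u_{il}=\psi\Delta u+o(k^2)$ in $L^2$. The right side is thus $2k^4\int\psi u^2+o(k^4)$, while the left side is not positive. So $\int\psi u^2\to0$, and the left half-disk is treated in the same way. Therefore $\mu(\Gamma_\perp)=1$ for such a sequence, which completes the proof of Theorem 2.

Equation \eqref{quant} is a rigorous form of the bouncing ball quantization condition of Ref.~\cite{ST}. For the $8.00$ cm width of that plate, $m=7$ corresponds to the wave number $295\ {\rm m}^{-1}$ used there. The measured frequency, $7442$ Hz, exceeded the resulting estimate of $6675$ Hz, and the excess was assigned to a perpendicular wave number inferred from the data. Along our sequences of exact modes this discrepancy stays bounded, while the frequency grows like $m^2$.

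Several questions are left open. We do not show that the weight of the scar is one, as Ref.~\cite{LZ} does for almost every elliptical stadium membrane. In Theorem 1 we have not excluded that the selected modes concentrate entirely on the unstable long axis of the stadium instead of giving weight to the transverse family. The exceptional Poisson ratios form a null set that we cannot identify. For clamped plates and for membranes, scarring at every length remains unproved. Our method gives no information about the rectangular orbit seen in Ref.~\cite{ST}.

In summary, every stadium, taken as a free plate of almost any Poisson ratio, has exact modes of arbitrarily high frequency that keep positive weight on two-bounce periodic orbits. The same holds for every convex $C^{1,1}$ plate with two facing parallel edges. The average over shapes in earlier scarring theorems is replaced here by an average over a material constant that leaves the classical billiard unchanged.

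\end{document}
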